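\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[square]{natbib}

\newcommand{\malcev}{\mathbin{\text{\textcircled{$\scriptstyle m$}}}}
\DeclareMathOperator{\var}{\mathsf{var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Kauffman Monoids Are Nonfinitely Based]{A Short Proof that Kauffman Monoids\\ Are Nonfinitely Based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the condition of Auinger, Chen, Hu, Luo and Volkov that prevents a variety of semigroups, or of
involution semigroups, from being finitely based. Sapir's theorem on avoidable identities is replaced by an elementary induction on words,
and Brown's local finiteness theorem by a monochromatic triangle. We deduce that the Kauffman monoids $\mathcal{K}_n$, $n\ge3$, are
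nonfinitely based, both as semigroups and with either natural involution.
\end{abstract}

\maketitle

\section*{Introduction}

The multiplicative structure behind the algebras of \citet{TL71} is captured by the \emph{Kauffman monoid} $\mathcal{K}_n$ \citep{Ka90}.
It has generators $c,h_1,\dots,h_{n-1}$ and defining relations
\begin{align}
&h_ih_j=h_jh_i &&\text{for } |i-j|\ge2,\label{eq:far}\\
&h_ih_jh_i=h_i &&\text{for } |i-j|=1,\label{eq:near}\\
&h_i^2=ch_i=h_ic &&\text{for all } i.\label{eq:square}
\end{align}
\citet{ACHLV} showed that $\mathcal{K}_n$ has no finite identity basis when $n\ge3$. They derived this from their main theorem, a general
condition for the nonfinite basis property, restated below as Theorem~\ref{thm:main}.

Their proof rests on two substantial results. One is the theorem of \citet{Br71} on extensions of locally finite semigroups. The other is a
criterion of \citet{Sa87}, carried over to involution semigroups by \citet{ADV12}. The core of that criterion is Sapir's theorem on
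avoidable identities: an identity in few letters that can alter a word from a certain square-free sequence must imply a nontrivial identity
for a Zimin word. It is stated in \citep[Proposition~2.5]{ADV12}, and a textbook treatment is in \citep[Section~3.3]{Sa14}. Recent work
such as \citep{RYZ26} still imports it, and we know of no earlier proof of Theorem~\ref{thm:main} that does without it. A syntactic
approach to the single monoid $\mathcal{K}_3$ goes through a description of all its identities; see \citep{CHKLV}.

Here we prove the theorem in full, including the involution case, without using either result. The idea is to work on the square-free word
and leave the identity alone. Given a few factors of the word, we split its letters into several copies so that each of these factors looks
the same wherever it occurs, and so that the new word is sent into a Zimin word by an \emph{injective} morphism. Injectivity then does all
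the work that concerns identities. From outside we need only textbook equational logic and Ramsey's theorem for triangles, together with
the diagram model of $\mathcal{K}_n$ for the application.

Section~\ref{sec:wire} recalls the diagram model. Section~\ref{sec:nfb}, which can be read on its own, proves the general condition. In
Section~\ref{sec:applications} we check it for Kauffman monoids by direct calculation.

Several ingredients are borrowed. The substitution $\gamma$ of Section~\ref{sec:nfb} is Sapir's, with a smaller parameter, and so is the
plan of inducting on its iterates after finding a position at which no variable ends. The insertion in Lemma~\ref{lm:insert} reverses a
special case of the deletion of a free letter \citep{BEM79}, and the way it is realized inside Zimin words goes back to \citet{Zi82}.
Producing idempotents by Ramsey's theorem is folklore. Lemma~\ref{lm:zimin} adapts known calculations for the six-element Brandt monoid
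\citep[Lemma~3.7]{Sa87} and for $\mathcal{K}_3$ \citep[Theorems~7 and~9]{ACHLV}. What we believe to be new is that insertions preserve
injective codings, and the refinement argument (Lemma~\ref{lm:refine}) built on this fact.

\section{Wire diagrams and their products}
\label{sec:wire}

Let $n\ge2$. A \emph{diagram} is a pair $(\pi;d)$, where $\pi$ partitions the set $\{1,\dots,n,1',\dots,n'\}$ into two-element blocks,
called \emph{wires}, and $d\ge0$ is an integer, the number of \emph{circles}. To multiply two diagrams, glue each point $i'$ of the first
to the point $i$ of the second. The wires link up into paths and closed loops. The paths are the wires of the product, and the loops are
added to the circles of the two factors. This gives the \emph{wire monoid} $\mathcal{W}_n$. Discarding circles is a homomorphism from
$\mathcal{W}_n$ onto a finite monoid, the \emph{Brauer monoid} $\mathcal{B}_n$.

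Let $c$ be the diagram with wires $\{j,j'\}$ for all $j$ and one circle. Let the \emph{hook} $h_i$ have no circles and the wires
$\{i,i+1\}$, $\{i',(i+1)'\}$ and $\{j,j'\}$ for $j\ne i,i+1$. The submonoid generated by these diagrams has the presentation
\eqref{eq:far}--\eqref{eq:square} \citep{Ka90,BDP02}, and we identify it with $\mathcal{K}_n$.

There are two natural involutions on $\mathcal{W}_n$, and both preserve $\mathcal{K}_n$ and fix $c$. The \emph{reflection} exchanges the
points $i$ and $i'$; it fixes every hook. The \emph{rotation} exchanges $i$ and $(n+1-i)'$; it sends $h_i$ to $h_{n-i}$.

\begin{lemma}
\label{lm:diagrams}
Diagrams with the same wires commute. Multiplying a diagram by a hook, on either side, adds at most one circle, and $h_ih_j$ has no circles
if $i\ne j$.
\end{lemma}

\begin{proof}
The first claim holds because $c$ is central and $(\pi;d)=c^d(\pi;0)$. A new loop uses wires from both factors, and each of these wires has
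both ends glued. A hook has only one such wire. In $h_ih_j$ the two wires in question form a loop only if $i=j$.
\end{proof}

\section{A sufficient condition for the nonfinite basis property}
\label{sec:nfb}

Our reference for varieties is \citep[Chapter~II]{BS81}. As in \citep{ACHLV}, text in square brackets is to be read only in the involution
case.

An \emph{involution semigroup} is a semigroup with a unary operation ${}^\star$ such that $(xy)^\star=y^\star x^\star$ and
$(x^\star)^\star=x$. Its identities are written with \emph{involutory words}, that is, words in letters $x$ and starred letters $x^\star$.
A word without stars is \emph{plain}. Words are nonempty unless we say otherwise, and morphisms do not erase letters. A word is
\emph{square-free} if it has no factor of the form $pp$.

A word $w$ is an [\emph{involutory}] \emph{isoterm} relative to a variety, or to a single [involution] semigroup, if the latter satisfies
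no identity $w\bumpeq v$ with $v$ an [involutory] word different from $w$. The \emph{Zimin words} are $Z_1=x_1$ and
$Z_{n+1}=Z_nx_{n+1}Z_n$.

We write $\var\mathbf{K}$ for the variety generated by $\mathbf{K}$. A variety is \emph{locally finite} if its finitely generated members
are finite. For a semigroup variety $\mathbf{W}$, the \emph{Mal'cev product} $\mathbf{Com}\malcev\mathbf{W}$ consists of the semigroups
$\mathcal{T}$ that have a congruence $\tau$ such that $\mathcal{T}/\tau\in\mathbf{W}$ and every $\tau$-class that is a subsemigroup is
commutative.

Call a plain word $w$ \emph{codable} if there is an injective morphism $\psi$, from the free semigroup on the letters of $w$ into
$\{x_1,x_2,\dots\}^+$, such that $\psi(w)$ is a factor of a Zimin word. Restricting $\psi$ shows that factors of codable words are codable.

\begin{lemma}
\label{lm:codable}
A codable word is square-free. It is an $[$involutory$]$ isoterm relative to any variety $\mathbf{V}$ for which all Zimin words are
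$[$involutory$]$ isoterms.
\end{lemma}

\begin{proof}
The letter $x_{n+1}$ occurs once in $Z_{n+1}$, so a square in $Z_{n+1}$ would lie in $Z_n$. Hence Zimin words are square-free, and so are
codable words.

Let $Z_n=f\psi(w)g$, with $f,g$ possibly empty, and let $\mathbf{V}$ satisfy $w\bumpeq v$. Extend $\psi$ by sending every letter absent
from $w$ to $x_{n+1}$ [and by putting $\psi(x^\star)=\psi(x)^\star$]. Then $\mathbf{V}$ satisfies $Z_n\bumpeq f\psi(v)g$, so
$\psi(v)=\psi(w)$. This forces $v$ to be a plain word in the letters of $w$, and injectivity gives $v=w$.
\end{proof}

\begin{lemma}
\label{lm:insert}
Let $w$ be codable, let $S$ be a set of letters, and let $y$ be a letter absent from $w$. Inserting $y$ immediately after every occurrence
in $w$ of a letter from $S$ produces a codable word $w'$. The same holds with `before' in place of `after'.
\end{lemma}

\begin{proof}
Let $\psi$ witness that $w$ is codable, and let $\zeta$ be the morphism $x_i\mapsto x_{i+1}x_1$. By induction, $Z_{n+1}=x_1\zeta(Z_n)$, so
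$\zeta\psi(w)$ is a factor of a Zimin word. Put $\psi'(y)=x_1$ and, for each letter $b$ of $w$,
$$
\psi'(b)=\begin{cases}
\zeta\psi(b)\text{ without its last letter }x_1&\text{if } b\in S,\\
\zeta\psi(b)&\text{if } b\notin S.
\end{cases}
$$
Then $\psi'(w')=\zeta\psi(w)$.

To see that $\psi'$ is injective, we recover a word $v=y^{e_0}b_1y^{e_1}\cdots b_ly^{e_l}$, where $l,e_i\ge0$ and $b_i\ne y$, from
$\psi'(v)$. Erasing $x_1$ and lowering all other subscripts by one turns $\psi'(v)$ into $\psi(b_1\cdots b_l)$, which determines
$b_1,\dots,b_l$. No $\psi'(b_i)$ begins with $x_1$, so the exponents $e_0,\dots,e_l$ can now be read off from left to right.

The version with `before' follows by reversing all words, because Zimin words are palindromes.
\end{proof}

Fix $k\ge1$, put $r=k+2$, and take the alphabet $A=\{1,\dots,r\}^2$. We say that the letter $(t,i)$ is in \emph{column} $t$. Sapir's
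morphism $\gamma\colon A^+\to A^+$ sends each letter to a \emph{block} of length $r$:
$$
\gamma\bigl((i,j)\bigr)=(1,i)(2,j)(3,i)(4,j)\cdots.
$$
The $t$-th letter of a block is in column $t$, and any two adjacent letters of $\gamma(a)$ determine $a$. Let $w_0=(1,1)$ and
$w_{m+1}=\gamma(w_m)$, so that $w_m$ has length $r^m$.

A \emph{refinement} of $w\in A^+$ is a word $\widehat w$ over some finite alphabet $B$, together with a map $\mu\colon B\to A$ which,
applied letter by letter, takes $\widehat w$ to $w$. The refinement \emph{respects} a word $p$ if all occurrences of $p$ in $w$ are refined
in the same way, that is, if $\mu$ takes at most one word among the factors of $\widehat w$ to $p$.

\begin{lemma}
\label{lm:refine}
For every $m\ge0$ and every set $P$ of at most $k$ factors of $w_m$, the word $w_m$ has a codable refinement that respects all words
in $P$.
\end{lemma}

\begin{proof}
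We induct on $m$. The one-letter word $w_0$ serves as its own refinement. Let $w_m=a_1\cdots a_l$, and let $P$ be a set of at most $k$
factors of $w_{m+1}=\gamma(a_1)\cdots\gamma(a_l)$. Since $r-1>k$, there is a column $s<r$ in which no word of $P$ ends.

Consider an occurrence of $p\in P$ in $w_{m+1}$. Its letters in column $s$ come from consecutive blocks $\gamma(a_i),\dots,\gamma(a_j)$,
possibly none. Each of these letters is followed \emph{within $p$} by the next letter of its block, and the two letters determine the
block. Hence the possibly empty word $p'=a_i\cdots a_j$ depends only on $p$, and not on the occurrence.

By induction, $w_m$ has a codable refinement $b_1\cdots b_l$, with a map $\mu\colon B\to A$, that respects all nonempty words $p'$ with
$p\in P$. Renaming letters, we may assume that $B\cap A=\varnothing$. Form $\widehat w$ from $w_{m+1}$ by replacing, for each $i$, the
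$s$-th letter of the $i$-th block with $b_i$. This is a refinement of $w_{m+1}$: map each letter of $A$ to itself and each $b\in B$ to the
$s$-th letter of $\gamma(\mu(b))$. It respects every $p\in P$. Indeed, an occurrence of $p$ is changed only in column $s$, where it
receives the letters of $b_i\cdots b_j$, and this refinement of $p'$ is the same for all occurrences.

Finally, $\widehat w$ can be built from $b_1\cdots b_l$ by insertions. For $t=r,r-1,\dots,s+1$ in this order, take the letters $y$ of
column $t$ one at a time, and insert $y$ immediately after all occurrences of those $b\in B$ for which $\gamma(\mu(b))$ contains $y$. Then
do the same for $t=1,\dots,s-1$, inserting immediately before $b$. Each $y$ is new when its turn comes, so $\widehat w$ is codable by
Lemma~\ref{lm:insert}.
\end{proof}

\begin{proposition}
\label{pr:isoterms}
The words $w_m$ are square-free. If a variety $\mathbf{V}$ is defined by identities in at most $k$ letters and all Zimin words are
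$[$involutory$]$ isoterms relative to $\mathbf{V}$, then so are all factors of the words $w_m$.
\end{proposition}

\begin{proof}
If $pp$ were a factor of $w_m$, a codable refinement respecting $p$ would contain a square, contrary to Lemma~\ref{lm:codable}.

By the completeness theorem of equational logic, the two sides of any identity of $\mathbf{V}$ are linked by a chain of replacements
$f\theta(u)g\to f\theta(v)g$. Here $f,g$ may be empty, $\theta$ is a substitution, and $u\bumpeq v$ is an identity of $\mathbf{V}$ in at
most $k$ letters. So it suffices to show that $\theta(v)=\theta(u)$ whenever $\theta(u)$ is a factor of $w_m$. [As $\theta(u)$ is plain,
$u$ cannot contain both $x$ and $x^\star$. Exchanging $x$ with $x^\star$ where needed, both in the identity and in $\theta$, we may assume
that $u$ is plain.]

Take a codable refinement $\widehat w$ of $w_m$, with map $\mu$, that respects $\theta(x)$ for every letter $x$ of $u$. For these letters,
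let $\widehat\theta(x)$ be the factor of $\widehat w$ that refines $\theta(x)$. Let $\widehat\theta$ send all other letters to a letter
absent from $\widehat w$. Then $\widehat\theta(u)$ is a factor of $\widehat w$, so it is an [involutory] isoterm by
Lemma~\ref{lm:codable}. Hence $\widehat\theta(v)=\widehat\theta(u)$. In particular, $v$ is a plain word in the letters of $u$, and applying
$\mu$ gives $\theta(v)=\theta(u)$.
\end{proof}

We can now prove the main theorem of \citep{ACHLV}, which is Theorem~6 there.

\begin{theorem}
\label{thm:main}
Let $\mathbf{V}$ be a variety of $[$involution$]$ semigroups, and suppose that
\begin{enumerate}
\item[(i)] for some locally finite semigroup variety $\mathbf{W}$, $[$the semigroup reduct of\,$]$ every member of $\mathbf{V}$ lies in
$\var(\mathbf{Com}\malcev\mathbf{W})$;
\item[(ii)] all Zimin words are $[$involutory$]$ isoterms relative to $\mathbf{V}$.
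\end{enumerate}
Then $\mathbf{V}$ cannot be defined by identities in a bounded number of letters. In particular, $\mathbf{V}$ is nonfinitely based.
\end{theorem}

\begin{proof}
Suppose that $\mathbf{V}$ is defined by identities in at most $k$ letters, and take $A$ and $w_m$ as above. The free semigroup
$\mathcal{F}$ of $\mathbf{W}$ over $A$ is finite. Color each pair $i<j$ in $\{0,1,\dots,r^m\}$ with the value in $\mathcal{F}$ of the
factor of $w_m$ that occupies positions $i+1,\dots,j$. For large $m$, Ramsey's theorem gives a monochromatic triangle. Thus $w_m$ has a
factor $pq$ such that $\mathbf{W}$ satisfies $p\bumpeq q\bumpeq pq$.

Let $\mathcal{T}\in\mathbf{Com}\malcev\mathbf{W}$, with congruence $\tau$. Under any evaluation in $\mathcal{T}$, the values of $p$, $q$
and $pq$ lie in one $\tau$-class. This class is an idempotent of $\mathcal{T}/\tau$, so it is a subsemigroup and hence commutative.
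Therefore $\mathcal{T}$ satisfies $pq\bumpeq qp$, and by~(i) so does $\mathbf{V}$.

By Proposition~\ref{pr:isoterms}, $pq$ and $qp$ are the same word. Then the shorter of $p,q$ is a prefix of the other, so this word begins
with $pp$ or $qq$. But $w_m$ is square-free, a contradiction.
\end{proof}

\begin{remark}
A locally finite variety satisfies (i), with $\mathbf{W}$ generated by [the reducts of] its members. So the argument also reproves the
theorem of \citet{Sa87} [and \citet{ADV12}] that a locally finite variety satisfying (ii) is nonfinitely based.
\end{remark}

\begin{remark}
The criterion quoted in \citep[Proposition~4]{ACHLV} follows as well. Let $\mathbf{V}$ be as in Proposition~\ref{pr:isoterms}, and let $L$
consist of the factors of the words $w_m$ [and their stars]. In the free [involution] semigroup on $A$, collapse all words outside $L$ to
zero. The quotient is infinite and finitely generated, and all its squares are zero. It lies in $\mathbf{V}$ because all words of $L$ are
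[involutory] isoterms. Hence (ii) implies the nonfinite basis property whenever the members of $\mathbf{V}$ in which all squares are zero
are locally finite. Remark~1 of \citep{ACHLV} combines this criterion with Brown's theorem to replace $\mathbf{Com}$ by any variety whose
periodic members are locally finite. We do not claim to remove Brown's theorem from that extension.
\end{remark}

\section{Applications}
\label{sec:applications}

Condition (ii) can be checked for all Kauffman monoids with $n\ge3$ at once.

\begin{lemma}
\label{lm:zimin}
For $n\ge3$, every Zimin word is an involutory isoterm relative to $\mathcal{K}_n$ under reflection and under rotation. Consequently, it is
an isoterm relative to the plain semigroup $\mathcal{K}_n$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal{K}_n$ satisfies $Z_m\bumpeq w$. Fix a letter $x$, and let $N$ be the number of its occurrences in $Z_m$.
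Substituting $c$ for $x$ and $1$ for all other letters shows that $x$ and $x^\star$ together occur $N$ times in $w$.

Assume that $x^\star$ occurs in $w$. Substitute an element $e$ for $x$ and $1$ for all other letters. Then $e^N$ equals a product of $N$
factors $e$ or $e^\star$, and this product either is $(e^\star)^N$ or contains $ee^\star$ or $e^\star e$. We choose $e$ to make this
impossible.
\begin{itemize}
\item For reflection, take $e=h_1h_2$. Then $e^N=h_1h_2$ has no circles and differs from $(e^\star)^N=h_2h_1$, whereas $ee^\star=ch_1$ and
$e^\star e=ch_2$ each have a circle.
\item For rotation, take $e=h_1$. Then $e^N=c^{N-1}h_1$ has $N-1$ circles and differs from $(e^\star)^N=c^{N-1}h_{n-1}$. By
Lemma~\ref{lm:diagrams}, a product of $N$ hooks containing $h_1h_{n-1}$ or $h_{n-1}h_1$ has at most $N-2$ circles.
\end{itemize}
Thus $w$ is a plain word, obtained by rearranging the letters of $Z_m$.

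We show that $w=Z_m$ by induction on $m$, the case $m=1$ being clear. Substitute $h_1$ for $x_1$ and $h_2$ for all other letters. The value
of $Z_m$ is $h_1h_2h_1\cdots h_2h_1=h_1$, which has no circles, so $x_1x_1$ is not a factor of $w$. Since $x_1$ fills $2^{m-1}$ of the
$2^m-1$ positions of $w$, it fills exactly the odd ones, as it does in $Z_m$. Substituting $1$ for $x_1$ turns $Z_m$ into a renamed copy of
$Z_{m-1}$. By induction, $w$ and $Z_m$ agree in the even positions too.
\end{proof}

The next statement contains Theorems~7 and~9 of \citep{ACHLV}.

\begin{theorem}
\label{thm:kauffman}
Let $n,\ell\ge3$. Regard $\mathcal{K}_n$ and $\mathcal{W}_\ell$ both as plain semigroups, or both with reflection, or both with rotation.
Then every variety $\mathbf{V}$ with $\var\mathcal{K}_n\subseteq\mathbf{V}\subseteq\var\mathcal{W}_\ell$ is nonfinitely based. In
particular, $\mathcal{K}_n$ and $\mathcal{W}_n$ are nonfinitely based in each of the three settings.
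\end{theorem}

\begin{proof}
By Lemma~\ref{lm:diagrams}, any two diagrams with the same image in $\mathcal{B}_\ell$ commute. So the semigroup $\mathcal{W}_\ell$ lies in
$\mathbf{Com}\malcev\var\mathcal{B}_\ell$. The variety $\var\mathcal{B}_\ell$ is locally finite because $\mathcal{B}_\ell$ is finite
\citep[Theorem~II.10.16]{BS81}. This gives condition (i) of Theorem~\ref{thm:main} for $\mathbf{V}$, and Lemma~\ref{lm:zimin} gives
condition~(ii).
\end{proof}

\end{document}
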